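\documentclass[aps,prl,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Sec}[1]{\medskip\noindent{\sl\bfseries #1}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\cO}{{\cal O}}
\newcommand{\mb}{\bar m}
\newcommand{\kb}{\bar k}
\newcommand{\gb}{\bar g}

\begin{document}

\title{Axion-mediated forces and CP violation beyond leading chiral order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We derive an expression for the CP-violating (CPV) scalar axion coupling to
nucleons and nuclei that is exact in the light quark masses, and evaluate it
at next-to-leading chiral order. For all hadronic operators up to dimension
six, with one exception, the unknown nucleon matrix elements cancel in the
ratio to the CPV pion coupling $\gb_1$. In left-right models the pion loop is
as large as the tree-level result, yet the leading operator obeys
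$\gb_{aN}/m_a=0.39(3)\,\gb_1/m_\pi$ for any $M_{W_R}$.
\end{abstract}

\maketitle

\Sec{Introduction.}
Laboratory searches are approaching the QCD
axion~\cite{PQ,WW} from several directions. Searches for new macroscopic
forces~\cite{MW} have the advantage that the axion is sourced by ordinary
matter and need not be the dark matter. ARIADNE~\cite{ARIADNE} looks for such
a force between a tungsten mass and polarized $^3$He, and nuclear clocks have
been proposed for a similar purpose~\cite{Bottaro}.

These signals require a scalar axion coupling, and thus CP violation that
survives the Peccei-Quinn (PQ) mechanism. The same CP violation generates
electric dipole moments (EDMs). The prospects of force experiments therefore
depend on how well the two effects can be related.

After early estimates~\cite{Barbieri,Pospelov}, Bertolini, Di~Luzio and
Nesti~\cite{BDN} obtained the axion-nucleon coupling induced by the shifted
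axion and meson vacuum in tree-level baryon chiral perturbation theory, and
applied it to left-right (LR) symmetry. A CPV operator also couples to the
nucleon directly. For chromo-EDMs the resulting matrix element is the one that
governs the CPV pion-nucleon coupling~\cite{Pospelov,Okawa}. Dekens, de~Vries
and Shain~\cite{DdVS} included the direct terms for the chirality-breaking
operators up to dimension six, at leading order and with undetermined
low-energy constants. Because of these constants, the model-independent
correlation with EDMs found in Ref.~\cite{DGNS} leaves the direct terms out,
and they remain an order-one uncertainty in recent work~\cite{Bottaro}.

In this Letter we remove the restriction to tree level and to single nucleons,
and eliminate the unknown constants wherever chiral symmetry allows it. We
obtain an exact formula for the axion charge of any nucleus, and from it a sum
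rule with the CPV $\pi^0$ coupling. We show that loops and many-body effects
drop out of this sum rule through next-to-next-to-leading order, and we compute
the leading loop and two-body terms in the axion charge itself. The method
extends the current algebra argument of Ref.~\cite{Pospelov}. The tree-level,
one-nucleon limit of the sum rule is already contained in
Refs.~\cite{Pospelov,Okawa} for chromo-EDMs and is implicit in the Lagrangian
of Ref.~\cite{DdVS} for four-quark operators. To our knowledge the results
beyond that limit, and the relation for the three-gluon operator, are new.

We then turn to right-handed (RH) currents. The isoscalar coupling of
Ref.~\cite{BDN} receives a loop correction of about $100\%$. Two predictions
are stable: the proton-neutron difference and the ratio to the pion coupling.

\Sec{CPV axion charge of nucleons and nuclei.}
We treat $u$ and $d$ as light, while the other quarks remain dynamical with
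real masses. After the topological term is rotated into the light masses,
\begin{equation}
\label{L}
{\cal L}\supset-\sum_{q=u,d}\mu_q\,\bar q_Lq_R-\sum_iC_i\,\cO_i+{\rm h.c.},
\end{equation}
with $\mu_q=m_qe^{i\alpha_q}$ and
$\alpha_u+\alpha_d=\theta\equiv\bar\theta+a/f_a$. The operators conserve flavor
and have definite axial charges: under
$q_{R,L}\to e^{\pm i\beta_q/2}q_{R,L}$ they transform as
$\cO\to e^{i(k_u\beta_u+k_d\beta_d)}\cO$. PQ symmetry means that the $C_i$ do
not depend on $a$ in the basis where its only nonderivative coupling to colored
fields is $aG\tilde G$. We work to first order in the $C_i$, set
$c={\rm Im}\,C$ and $\cO_+=\cO+\cO^\dagger$, and define
\begin{gather}
\mb=\frac{m_u+m_d}{2},\quad \epsilon=\frac{m_d-m_u}{m_d+m_u},\quad
m_*=\frac{m_um_d}{2\mb},\nonumber\\
\kb=\frac{k_um_d+k_dm_u}{m_u+m_d},\qquad k_3=k_u-k_d .
\end{gather}
The quark densities are $S_q=\bar qq$ and $P_q=\bar qi\gamma_5q$, with
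$S_{0,3}=S_u\pm S_d$ and $P_{0,3}=P_u\pm P_d$.

Let $E_X$ be the spin-averaged energy of a nucleon or nucleus at rest. The
coupling in ${\cal L}=-\gb_{aX}\,a\bar XX$ is
$\gb_{aX}=f_a^{-1}dE_X/d\theta$, taken at the minimum $\theta_{\rm eff}$ of the
axion potential. Derivative axion couplings do not contribute to it. We define
$\vev{S_q}_X$, $\vev{P_q}_X$ and $\vev{\cO_+}_X$ as the derivatives of $E_X$
with respect to the renormalized ${\rm Re}\,\mu_q$, ${\rm Im}\,\mu_q$ and
${\rm Re}\,C$. The same derivatives of the vacuum energy density are denoted by
$\vev{\ }_0$.

The difference $\alpha_u-\alpha_d$ is a choice of basis, which we fix by the
alignment condition $\vev{P_3}_0=0$. The CPV pion coupling is then defined by
the spin-independent form factor
\begin{equation}
\label{gpidef}
\mb\,\vev{X'|P_3|X}=-\frac{F_\pi m_\pi^2}{m_\pi^2-t}\,\gb_{\pi X}(t),
\end{equation}
where $F_\pi=92.2$\,MeV and $t$ is the squared momentum transfer. By the
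partial conservation of the axial current, the residue at the pole is the
coupling in ${\cal L}=-\gb_{\pi X}\pi^0\bar XX$, up to second-order isospin
breaking. As usual $\gb_1=(\gb_{\pi p}+\gb_{\pi n})/2$.

In this notation the result of Ref.~\cite{BDN} reads
\begin{equation}
\label{old}
f_a\gb_{aN}\simeq-m_*\sum_q\alpha_q\vev{S_q}_N
\end{equation}
for large $m_s$ and up to an overall sign convention. To go beyond it we
introduce the subtracted matrix element
\begin{equation}
[A]_X\equiv\vev{A}_X-\vev{A}_0\,\frac{\vev{S_0}_X}{\vev{S_0}_0}.
\end{equation}
The same combination appears in the matching of chromo-EDMs to pion
couplings~\cite{Okawa,spectroscopy}. We find
\begin{align}
f_a\gb_{aX}={}&-\sum_i\kb_i\,c_i[\cO_{i+}]_X
-\frac{m_*}{2}(\alpha_u-\alpha_d)[S_3]_X\nonumber\\
&+m_*[P_0]_X,\label{master}\\[.5ex]
F_\pi\gb_{\pi X}(0)={}&-\sum_ik_{3i}\,c_i[\cO_{i+}]_X-\epsilon\mb\,[P_0]_X
\nonumber\\
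&-\frac12(m_u\alpha_u+m_d\alpha_d)[S_3]_X,\label{pion}
\end{align}
with the phases
\begin{equation}
\label{alpha}
\alpha_q=\frac{1}{\vev{S_q}_0}
\Big(\frac{\vev{P_0}_0}{2}-\sum_i\frac{k_{qi}\,c_i}{m_q}\vev{\cO_{i+}}_0\Big).
\end{equation}
No expansion in quark masses, loops or nuclear density has been made.

The proof is short. By the anomaly, a shift $\theta\to\theta+\beta$ is
equivalent to $\mu_q\to e^{i\beta}\mu_q$, $C_i\to e^{ik_{qi}\beta}C_i$, for
either $q=u$ or $q=d$. The chain rule gives, for each flavor separately,
\begin{equation}
\label{ward}
f_a\gb_{aX}=m_q\big(\vev{P_q}_X-\alpha_q\vev{S_q}_X\big)
-\sum_ik_{qi}\,c_i\vev{\cO_{i+}}_X .
\end{equation}
The variation of ${\rm Im}\,C$ multiplies ${\rm Re}\,C$ by a T-odd expectation
value and is of second order. For the vacuum the left side of \eq{ward}
vanishes, since the axion sits at its minimum. With
$\vev{P_u}_0=\vev{P_d}_0$, this is \eq{alpha}.

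Now subtract from \eq{ward} the vacuum equation multiplied by
$\vev{S_0}_X/\vev{S_0}_0$. Every matrix element turns into a bracket, and
$[S_0]_X=0$ implies $[S_u]_X=-[S_d]_X=[S_3]_X/2$. The sum of the two equations
with weights $m_*/m_q$ is \eq{master}. Their difference is \eq{pion}, because
$m_uP_u-m_dP_d=\mb(P_3-\epsilon P_0)$ and
$\mb[P_3]_X=-F_\pi\gb_{\pi X}(0)$.

Equation~(\ref{old}) is recovered from \eq{master} by discarding
$\vev{\cO_+}_X$ and $\vev{P_0}_X$. A PQ-breaking potential $V(\theta)$ would
shift the $\alpha_q$ and add $-V'\vev{S_0}_X/\vev{S_0}_0$ to \eq{master}, which
is the term of Ref.~\cite{MW}. We assume $V=0$ and neglect electromagnetic
corrections below. For one operator the leading chiral order of \eq{alpha} is
\begin{equation}
\label{xi}
m_q\alpha_q\simeq2\mb\,k_q\,\xi,\qquad
\xi\equiv\frac{c\,\vev{\cO_+}_0}{F_\pi^2m_\pi^2},
\end{equation}
so that $\theta_{\rm eff}\simeq4\kb\xi/(1-\epsilon^2)$.

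\Sec{Axion coupling and pion coupling.}
Consider any sum of operators with the same charges and $k_3\neq0$. Eliminating
$\sum c\,[\cO_+]_X$ between Eqs.~(\ref{master}) and (\ref{pion}) gives the
exact sum rule
\begin{align}
f_a\gb_{aX}={}&\frac{\kb}{k_3}\,F_\pi\gb_{\pi X}(0)
+\frac{k_um_d\alpha_d+k_dm_u\alpha_u}{2k_3}\,[S_3]_X\nonumber\\
&+\frac{k_um_d-k_dm_u}{2k_3}\,[P_0]_X .\label{sumrule}
\end{align}
The second term contains no new nucleon matrix element. At leading order it
equals $2\mb\xi\,(2Z-A)\,g_S\,k_uk_d/k_3$, where $g_S=\vev{S_3}_p$. It thus
vanishes if $k_uk_d=0$ and drops out of the proton-neutron average. The third
term is shown below to be of relative order $m_\pi^2/\Lambda^2$, with $\Lambda$
the chiral breakdown scale. Using $m_af_a\simeq F_\pi m_\pi\sqrt{m_um_d}/2\mb$,
the average $\gb_a^{(0)}=(\gb_{ap}+\gb_{an})/2$ obeys, to that accuracy,
\begin{equation}
\label{rho}
\frac{\gb_a^{(0)}}{m_a}=\rho\,\frac{\gb_1(0)}{m_\pi},\qquad
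\rho=\frac{k_um_d+k_dm_u}{(k_u-k_d)\sqrt{m_um_d}} .
\end{equation}

Two cases remain. The first is $k_u=k_d=0$, which includes the three-gluon
operator and operators built from strange quarks alone. Then $\cO_+$ drops out
and $\alpha_q=\vev{P_0}_0/2\vev{S_q}_0$ is not enhanced by $1/m_q$. The
proton-neutron average of $[S_3]_N$ is proportional to $m_d-m_u$, so the $S_3$
terms are of relative order $m_\pi^2/\Lambda^2$. Both couplings are given by
the single matrix element $[P_0]_N$, and
\begin{equation}
\label{singlet}
f_a\gb_a^{(0)}=-\frac{1-\epsilon^2}{2\epsilon}\,F_\pi\gb_1(0).
\end{equation}

The second case is $k_u=k_d\neq0$. Here $[\cO_+]_X$ enters \eq{master} at
leading order but is absent from \eq{pion}. Its nucleon part is an independent
low-energy constant, and chiral symmetry gives no sum rule.
Table~\ref{tab} collects all flavor-conserving CPV quark and gluon operators up
to dimension six.

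\begin{table}[t]
\caption{\label{tab}The ratio $\rho=(\gb_a^{(0)}/m_a)/(\gb_1(0)/m_\pi)$ for
operators in the $(j,j)$ representation of $SU(2)_L\times SU(2)_R$. Color and
Fierz variants share the same $\rho$. The errors reflect only
$m_u/m_d=0.465(24)$~\cite{FLAG}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Operator & $(k_u,k_d)$ & $j$ & $\rho$\\ \hline
$(\bar u_L\gamma^\mu d_L)(\bar d_R\gamma_\mu u_R)$ & $(1,-1)$ & $1$ & $0.39(3)$\\
$(\bar u_L\gamma^\mu s_L)(\bar s_R\gamma_\mu u_R)$ & $(1,0)$ & $1/2$ & $1.47(4)$\\
$\bar u_L\sigma G\,u_R$, $(\bar u_Lu_R)(\bar s_Ls_R)$ & $(1,0)$ & $1/2$ & $1.47(4)$\\
$(\bar u_Lu_R)^2$ & $(2,0)$ & $1$ & $1.47(4)$\\
previous three rows, $u\to d$ & $(0,1),(0,2)$ & $1/2,\,1$ & $-0.68(2)$\\
$GG\tilde G$, $\bar s_L\sigma G\,s_R$, $(\bar s_Ls_R)^2$ & $(0,0)$ & $0$ & $-2.5(2)$\\
$(\bar u_Lu_R)(\bar d_Ld_R)$ & $(1,1)$ & $0,\,1$ & none\\
\end{tabular}
\end{ruledtabular}
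\end{table}

For an arbitrary mixture of operators, the identity
$2\kb=k_u+k_d+\epsilon k_3$ leads to
\begin{align}
f_a\gb_{aX}={}&\frac{\epsilon}{2}F_\pi\gb_{\pi X}(0)
-\frac12\sum_i(k_u+k_d)_i\,c_i[\cO_{i+}]_X\nonumber\\
&-\frac14(m_u\alpha_u-m_d\alpha_d)[S_3]_X+\frac{\mb}{2}[P_0]_X .
\label{mixture}
\end{align}
This addresses the question, left open in Ref.~\cite{DGNS}, of how direct terms
can decouple the force from EDMs. At leading order they can separate
$\gb_a^{(0)}$ from $\gb_1$ through just one combination, and only operators
that break the $U(1)_A$ of the $u$ and $d$ quarks contribute to it.

\Sec{Size of the remainder.}
We use two-flavor chiral effective theory~\cite{GL,BKM} with Weinberg's
counting~\cite{Weinberg}, in which pion masses and nucleon momenta are of order
$Q$. The claim is that
\begin{equation}
\label{lemma}
[P_0]_X=c\,\big[Z\,r_p+(A-Z)\,r_n+O(Q)\big],
\end{equation}
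where $r_{p,n}$ depend neither on the nucleus nor on $\mb$. The last term of
Eqs.~(\ref{master}) and (\ref{sumrule}) is then of relative order $Q^2$, and at
that order it is a constant per nucleon. Chiral logarithms and nuclear
structure first affect it at relative order $Q^3$.

Count each of $m_q$, $m_q\alpha_q$, $c$ and the source $p_0$ of $P_0$ as $Q^2$.
A vertex of order $Q^d$ with $n$ nucleon fields has index $\Delta=d+n/2-2$. An
irreducible diagram with $L$ loops that connects $A'$ nucleons has order
\begin{equation}
\omega=\sum\Delta+2L+2(A'-1).
\end{equation}
The term $c[\cO_+]_X$ starts at $\omega=1$. A diagram for $\mb\vev{P_0}_X$ has
one insertion of $p_0$ at zero momentum and one CPV insertion. It is restricted
by three facts.

(i) The source $p_0$ is absent at $\Delta=0$, since the pion matrix $U$ has a
real trace. At $\Delta=1$ it occurs only through the isovector nucleon mass
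term, as $p_0\bar N\vec\tau\cdot\vec\pi N+\dots$

(ii) The CPV vertices with $\Delta=0$ are purely pionic and have an odd number
of legs. The CP-even pionic vertices with $\Delta=0$ have an even number. A
connected pionic subdiagram made of these, with one CPV vertex, is thus
attached to the nucleons by one line or by at least three. Three lines add at
least four units to $\omega$.

(iii) With one line the subdiagram is the $\pi^0$ one-point function.
Parametrize $U$ so that $P_3\propto\pi^0$ at lowest order. The condition
$\vev{P_3}_0=0$ then equates this function, loops included, to a tree term with
$\Delta=2$.

Suppose that a diagram with $\omega\le3$ has a second nucleon, or a loop
outside the one-point function. Then $\sum\Delta\le1$, so it contains the
vertex in (i) and a CPV vertex with $\Delta=0$. By (ii) and (iii) its order is
at least five, a contradiction.

Only one-body trees are left, and there are three of them. The first is the
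vertex in (i) closed on the one-point function. The second is the $\Delta=2$
mixing of $p_0$ with the $\pi^0$, followed by the $\Delta=1$ CPV pion-nucleon
vertex. The third is a $\Delta=3$ contact term. Each has $\omega=3$ and is
constant per nucleon. The vacuum subtraction has the same form, because
$\vev{P_0}_0$ starts with $\Delta=2$ trees.

Finally, the two insertions may be separated by the nuclear propagator. At
$c=0$ the density $P_0$ has no one-body part at zero momentum, and its two-body
part starts at $\omega=3$. The CPV admixture in the wave function costs one
more power of $Q$. These terms have $\omega\ge4$, which completes the
derivation of \eq{lemma}.

\Sec{Pion loops and two-body terms.}
An operator in the $(j,j)$ representation is realized at lowest order by a
Wigner function, $\cO\to\frac12\vev{\cO_+}_0D^j_{mm}(U)$ with $m=k_3/2$. For
$U=\exp(i\vec\tau\cdot\vec\pi/F_\pi)$,
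\begin{equation}
{\rm Re}\,D^j_{mm}=1-\frac{k_3^2\pi_3^2}{2F_\pi^2}
-\frac{4j(j+1)-k_3^2}{4F_\pi^2}\,(\pi_1^2+\pi_2^2)+\dots
\end{equation}
The subtraction in $[\cO_+]$ removes the same expression with $j=1/2$ and
$k_3=1$. Equation~(\ref{master}), applied to a pion of type $b$, then gives
\begin{gather}
f_a\frac{\partial m_b^2}{\partial a}=\kb\,\xi\,m_\pi^2\,\nu_b,\label{apipi}\\
\nu_0=k_3^2-1,\qquad \nu\equiv\nu_0+2\nu_\pm=4j(j+1)-3.\nonumber
\end{gather}
This is the only $\Delta=0$ vertex needed, so it generates all terms with
$\omega=2$. We insert it in the one-loop nucleon mass
$-g_A^2\sum_bm_b^3/32\pi F_\pi^2$~\cite{BKM}. The $-3$ in $\nu$ is absorbed in
the physical sigma term $\sigma_{\pi N}=\mb\vev{S_0}_N$, and we obtain
\begin{gather}
f_a\gb_a^{(0)}=-\kb\,\xi\,\Sigma\simeq
-\frac{1-\epsilon^2}{4}\,\theta_{\rm eff}\,\Sigma,\label{NLO}\\
\Sigma=\sigma_{\pi N}+h\,m_\pi^2
+\frac{3j(j+1)g_A^2m_\pi^3}{16\pi F_\pi^2}+O(m_\pi^4\ln m_\pi).\nonumber
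\end{gather}
Here $h$ is the chiral limit of $F_\pi^2\vev{\cO_+}_N/\vev{\cO_+}_0$, averaged
over proton and neutron. For $j=1/2$ the loop cancels the $m_\pi^3$ term inside
$\sigma_{\pi N}$, since $\nu=0$.

Inserting \eq{apipi} in the one-pion-exchange potential gives the two-body
axion charge
\begin{align}
f_a\gb_a^{\rm 2b}={}&\kb\,\xi\,\frac{g_A^2m_\pi^2}{4F_\pi^2}\,
\frac{(\vec\sigma_1\cdot\vec q)(\vec\sigma_2\cdot\vec q)}
{(\vec q^{\,2}+m_\pi^2)^2}\nonumber\\
&\times\big[\nu_\pm\,\vec\tau_1\cdot\vec\tau_2
+(\nu_0-\nu_\pm)\,\tau_1^3\tau_2^3\big].\label{twobody}
\end{align}
The first structure is the familiar scalar current~\cite{CGO}. The isotensor
part appears only for $j=1$.

The same order produces a momentum dependence of $\gb_1$, through the triangle
diagram with a CPV three-pion vertex. Its shape is
known~\cite{dVMTvK,Bsaisou}, and its value at $t=0$ follows from
Eqs.~(\ref{pion}) and (\ref{apipi}):
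\begin{gather}
\gb_1(t)=\gb_1(0)+\frac{3\nu k_3\,\xi\,g_A^2m_\pi^3}{64\pi F_\pi^3}
\,\big[1-J(t)\big],\label{triangle}\\
J(t)=\frac23+\frac{2m_\pi^2-t}{6m_\pi\sqrt t}
\ln\frac{2m_\pi+\sqrt t}{2m_\pi-\sqrt t}.\nonumber
\end{gather}
One has $J(0)=1$ and $1-J(m_\pi^2)=(2-\ln3)/6$, and the extrapolation in $t$
has further corrections of relative order $Q^2$. As a check, for $j=1$ and
$k_3=2$ the loop term agrees with Eq.~(2.5) of Ref.~\cite{Bsaisou}, whose
three-pion coupling is $-\xi m_\pi^2/m_NF_\pi$ and whose $g_1$ has the opposite
sign. Loops of this kind are known to spoil the tree-level matching of $\gb_1$
to nucleon mass shifts~\cite{SRM}. They leave \eq{sumrule} intact.

\Sec{The case of RH currents.}
Mixing of $W_L$ with $W_R$ generates the first operator of Table~\ref{tab}, in
two color structures that we combine into one $\cO$. It has $\kb=\epsilon$,
$k_3=2$, $\nu_0=3$ and $\nu_\pm=1$. Equation~(\ref{old}) becomes
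$f_a\gb_{aN}=-\xi\,(m_d\vev{S_u}_N-m_u\vev{S_d}_N)$, which is the form given in
Ref.~\cite{BDN} and amounts to $\Sigma=\sigma_{\pi N}$.

With $\sigma_{\pi N}\simeq59$\,MeV~\cite{sigma}, $g_A=1.275$ and
$m_\pi=138$\,MeV, \eq{NLO} gives instead
\begin{equation}
\Sigma\simeq59\,{\rm MeV}+h\,m_\pi^2+60\,{\rm MeV}.
\end{equation}
The calculable loop is as large as the whole of the earlier result. The
constant $h$ is unknown and may matter as much: factorizing $\vev{\cO_+}_N$
into scalar densities, for illustration, would give $\Sigma=-\sigma_{\pi N}$.
Neither the size nor the sign of $\gb_a^{(0)}/\theta_{\rm eff}$ is therefore
established at present.

The isovector coupling is on firmer ground. The operator $\cO_+$ is symmetric
under $u\leftrightarrow d$, so in the isospin limit it has equal proton and
neutron matrix elements. Equations~(\ref{master}), (\ref{xi}) and (\ref{lemma})
give
\begin{equation}
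\label{isovector}
f_a(\gb_{ap}-\gb_{an})=-\frac{\xi\,\delta m_N}{\epsilon}
\simeq-4.0(6)\,{\rm MeV}\times\theta_{\rm eff},
\end{equation}
with corrections of relative order $Q^2$. Here
$\delta m_N=(m_d-m_u)g_S=2.44(18)$\,MeV is the strong part of the
neutron-proton mass difference~\cite{Bsaisou}.

For the isoscalar coupling, \eq{sumrule} reads
$f_a\gb_a^{(0)}=\epsilon F_\pi\gb_1(0)/2$, whatever the value of $\Sigma$.
Combining it with Eqs.~(\ref{triangle}) and (\ref{isovector}) eliminates $\xi$
as well, and leaves a relation among on-shell couplings:
\begin{gather}
\frac{\gb_{ap}+\gb_{an}}{2}-\lambda\,(\gb_{ap}-\gb_{an})
=\frac{\epsilon F_\pi}{2f_a}\,\gb_1(m_\pi^2),\label{onshell}\\
\lambda=\frac{5(2-\ln3)\,\epsilon^2g_A^2m_\pi^3}{128\pi F_\pi^2\,\delta m_N}
\simeq0.3 .\nonumber
\end{gather}

The part of the remainder in \eq{sumrule} that is enhanced by $1/m_s$ can be
computed. The operator carries no strange axial charge, so \eq{ward} for $q=s$
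gives $f_a\gb_{aX}=m_s[P_s]_X$. The flavor singlet $P_0+P_s$ has no Goldstone
pole, and hence $[P_0]_X\simeq-f_a\gb_{aX}/m_s$ at leading order in the
three-flavor expansion. The resulting correction is $-\mb/2m_s\simeq-2\%$.

\Sec{Force and EDM probes of LR models.}
In the minimal LR model with a PQ symmetry the $ud$ operator dominates the
axion coupling, followed by the Cabibbo-suppressed $us$ operator~\cite{BDN}.
If $r$ is the ratio of the $us$ to the $ud$ contribution to $\gb_1$,
Table~\ref{tab} gives $\rho=(0.39+1.47\,r)/(1+r)$. For comparable phases and
matrix elements one expects $|r|\lesssim|V_{us}/V_{ud}|^2\simeq0.05$, and $\rho$
then lies between $0.34$ and $0.44$. We take $r=0$.

ARIADNE is sensitive to $\gb_{aN}\equiv\gb_{aW}/184$, the charge per nucleon of
$^{184}$W. The isovector term changes it by $3\%\times\sigma_{\pi N}/|\Sigma|$.
Neglecting this term and the two-body operator (\ref{twobody}), we obtain
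\begin{equation}
\label{num}
\gb_{aN}\simeq2.9\times10^{-13}\,\gb_1(0)\,\frac{m_a}{100\,\mu{\rm eV}} .
\end{equation}
The scale $M_{W_R}$, the CP phase, $\tan\beta$ and the four-quark matrix
elements have all cancelled. Limits on $\gb_1$ thus become limits on the force.
We quote them for $m_a=100\,\mu$eV, assuming no cancellation against other
contributions to each EDM.

In paramagnetic molecules, $\pi^0$ exchange generates an electron-nucleus
coupling~\cite{FPRS} $|C_S|\simeq2.2\,|\gb_1|$~\cite{DD}. The HfF$^+$
result~\cite{Roussy}, equivalent to $|C_S|\lesssim4.5\times10^{-10}$, implies
$|\gb_{aN}|\lesssim6\times10^{-23}$. This uses the impulse approximation and a
local two-photon vertex. The momentum dependence of that vertex~\cite{DD} may
weaken the limit by a factor of a few.

The mercury EDM~\cite{Graner} gives $|\gb_1|\lesssim1.2\times10^{-12}$, and so
$|\gb_{aN}|\lesssim3.5\times10^{-25}$, for the central nuclear coefficients of
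Ref.~\cite{DdVS}. The relevant coefficient is however compatible with zero.

The deuteron would give the cleanest test. About $90\%$ of the three-pion
contribution to its EDM is independent of momentum~\cite{Bsaisou}, and this
part is included in $\gb_1(0)$. The two-body EDM is then
$|d_D^{\rm 2b}|\simeq0.18\,|\gb_1(0)|\,e$\,fm, up to a term of relative size
$7\%\times\sigma_{\pi N}/|\Sigma|$, and
\begin{equation}
|\gb_{aN}|\simeq1.6\times10^{-25}\,
\frac{|d_D^{\rm 2b}|}{10^{-26}\,e\,{\rm cm}}\;\frac{m_a}{100\,\mu{\rm eV}} .
\end{equation}

As an example, Ref.~\cite{BDN} identifies
$|g_{an}\gb_{aN}|^{1/2}=2\times10^{-18}$ at $m_a=100\,\mu$eV as the lower edge
of the signal in the TeV-scale LR-DFSZ model. That edge assumes
$\Sigma=\sigma_{\pi N}$ and inherits its uncertainty. The consequence of a
detection does not. The pseudoscalar coupling in that model satisfies
$|g_{an}|\lesssim4.3\times10^{-12}$, so a signal of this size requires
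$|\gb_1(0)|\gtrsim3\times10^{-12}$ for any $M_{W_R}$. This would mean
$|d_D^{\rm 2b}|\gtrsim6\times10^{-26}\,e$\,cm, and it already exceeds the
central mercury limit.

In conclusion, the scalar axion charge of a nucleus is tied to its CPV pion
coupling by a Ward identity that survives loops and nuclear binding. The
absolute isoscalar coupling still awaits a calculation of $\vev{\cO_+}_N$, for
instance on the lattice. Its ratio to $\gb_1$ needs no such input. If one class
of operators dominates, the range and strength of an axion-mediated force,
together with a measurement of $\gb_1$, would point to its axial charges.

\end{document}
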